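\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\usepackage{thmtools,thm-restate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\DC}{\mathit{DC}_{n,z}}
\newcommand{\M}{\mathcal{M}_{n,z}}
\newcommand{\Bin}{\mathrm{Bin}_{n,z}}

\title{A short proof that switches connect the multigraphs\\
with a fixed degree-color sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Almendra-Hern\'andez, De Loera and Petrovi\'c proved that color-preserving
switches connect the loopless multigraphs with given degrees and a given
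number of edges between each pair of vertex colors. We deduce their theorem
from one observation: if two graphs have no common edge, then any two vertices
are non-adjacent in one of them, and there they can exchange edges without
creating a loop. The proof uses no algebra and no analysis of alternating
walks. We also give short, self-contained proofs of their results on simple
graphs and on quadratic Gr\"obner bases, and we show that the monomial order
in the latter has to depend on the coloring.
\end{abstract}

\section{Introduction}

Throughout, a \emph{graph} is a multigraph without loops on the vertex set
$[n]:=\{1,\ldots,n\}$. It is \emph{simple} if no edge is repeated. We identify
a graph $G$ with its multiset of edges, and also with the vector
$(G_{uv})\in\N^{\binom n2}$ of its edge multiplicities. Its degree sequence is
denoted by $d(G)$.

Replacing two edges $uv,u'v'$ by $u'v,uv'$ does not change any degree. It is
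classical that such replacements connect the graphs with a given degree
sequence (see \citealp{Havel,Hakimi}), and this is why they can be used for
sampling. We are concerned with the version of this fact for colored vertices.

\begin{defn}
Fix a \emph{$k$-coloring} $z:[n]\to[k]$. For $1\le i\le j\le k$, let $c(i,j)$
count the edges of $G$ whose ends have colors $i$ and $j$, and let $c(G)$ be
the list of these numbers in lexicographic order. The pair $(d(G);c(G))$ is
the \emph{degree-color sequence} of $G$. It depends linearly on $G$, and we
write it as $\DC\,G$ for an integer matrix $\DC$. A \emph{fiber} is the set of
all graphs with a given degree-color sequence.
\end{defn}

\begin{example}\label{ex:running}
Let $n=6$ and $z=(1,1,1,2,2,3)$. The graphs $G=\{12,14,35,36\}$ and
$H=\{13,16,25,34\}$ lie in the fiber of $(2,1,2,1,1,1;\,1,2,1,0,0,0)$.
\end{example}

In graph theory, $c(G)$ is known as the partition adjacency matrix
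\citep{EHIM}. In statistics, $\DC$ is the design matrix of the
$\beta$-stochastic blockmodel, or $\beta$-SBM. The goodness-of-fit test of
\citet{Karwa} for this model runs a Markov chain on a fiber, and so it calls
for moves that make the chain irreducible.

\begin{defn}[\citealp{DS}]
A finite set $\mathcal B\subset\ker_\Z\DC$ of \emph{moves} is a \emph{Markov
basis} for $\DC$ if any two graphs in the same fiber are joined by a sequence
of graphs whose consecutive differences lie in $\pm\mathcal B$.
\end{defn}

Put $\M:=\{\gamma\in\ker_\Z\DC:\|\gamma\|_1=4\}$. Our purpose is to give a
simpler proof of the main theorem of \citet{ADP}.

\begin{restatable}{thm}{thmone}\label{thm:markov}
For all $n$, $k$ and $z:[n]\to[k]$, the set $\M$ is a Markov basis for $\DC$.
No nonzero element of $\ker_\Z\DC$ has $1$-norm less than $4$.
\end{restatable}

The difficulty lies in avoiding loops. When loops are allowed, any two
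edge-ends of the same color can be exchanged, and connectivity is known: see
\citet{SP} for vertices colored by their degrees, and
\citet[Theorem~4.3]{Polaris} for arbitrary colorings. Those results do not
imply Theorem~\ref{thm:markov}, since a path between loopless graphs may pass
through graphs with loops.

The proof of \citet{ADP} works in the toric ideal of $\DC$. It classifies the
elements of $\M$, and then uses two lemmas, each with its own case analysis, to
reroute an alternating walk and to shorten it. We keep the outline of that
proof, which is to create a common edge in two graphs and cancel it. This is
the usual distance-reduction approach to Markov bases (see \citealp{TA}). The
new ingredient is a rule for choosing \emph{which} of the two graphs to modify:
to exchange $u$ and $u'$, use a graph that does not contain the edge $uu'$.
With this rule a single short lemma, applied twice, replaces all of the cases.

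The two companion results of \citet{ADP} also have short proofs. A
\emph{simple-graph Markov basis} is defined like a Markov basis, except that
all the graphs involved must be simple.

\begin{restatable}{thm}{thmtwo}\label{thm:simple}
For every constant $C$ there are $n$, $k$ and $z:[n]\to[k]$ such that every
simple-graph Markov basis for $\DC$ contains a move of $1$-norm greater
than $C$.
\end{restatable}

Here we use the example of \citet{ADP}, and only its verification, by a degree
count, is new.

To state the last result, let $K$ be a field and associate to a graph $G$ the
monomial $x^G=\prod x_{uv}^{G_{uv}}$ of $K[x_{uv}:1\le u<v\le n]$, where
$x_{vu}=x_{uv}$. The \emph{toric ideal} $I_{n,z}$ is the kernel of the
$K$-algebra homomorphism $\varphi$ given by $\varphi(x^G)=s^{d(G)}t^{c(G)}$,
where $s$ and $t$ are lists of new variables. It contains the set of quadratic
binomials
\[
\Bin:=\{x^{\gamma^+}-x^{\gamma^-}:\gamma\in\M\},
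\]
where $\gamma^+$ and $\gamma^-$ are the positive and negative parts of
$\gamma$. This set is a \emph{Gr\"obner basis} for a monomial order $\succ$ if
the leading monomial of every nonzero $f\in I_{n,z}$ is divisible by the
leading monomial of one of its members.

\begin{restatable}{thm}{thmthree}\label{thm:grobner}
For every coloring $z$ of $[n]$, there is a monomial order for which $\Bin$ is
a Gr\"obner basis of $I_{n,z}$. A single order serves for all non-decreasing
colorings.
\end{restatable}

The case of one color is due to \citet{DST}, and \citet{ADP} reduce the general
case to it by recoloring and contracting color classes. We use the same
monomial order, but we read off the least graph of each fiber directly from its
degree-color sequence. This adapts the sorting method of \citet{DST} and
\citet[Chapter~14]{Sturmfels}. The closest earlier use of that method is for
nested configurations \citep{AHOT,OH}, a class that includes the variant of our
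problem in which loops are allowed.

In \citet[Theorem~1.9]{ADP} the result is worded with one order for all
colorings. The proof there begins by relabeling the vertices so that $z$ is
non-decreasing, which makes the order depend on $z$, as it does in
Theorem~\ref{thm:grobner}. Proposition~\ref{prop:nouniform} shows that this
dependence cannot be removed.

Sections~\ref{sec:markov}, \ref{sec:simple} and~\ref{sec:grobner} prove the
three theorems in turn. None of the proofs relies on a result from the works
cited above.

\section{Quadratic moves form a Markov basis}\label{sec:markov}

Suppose that a graph contains edges $uv$ and $u'v'$, where $u$ and $u'$ are
distinct vertices of the same color, $v\ne u'$ and $v'\ne u$. A \emph{switch}
is the replacement
\[
uv,\ u'v'\ \longrightarrow\ u'v,\ uv'.
\]
It creates no loop, and it preserves the degrees and the color pairs of the
edges. If $v=v'$ it changes nothing. Otherwise the four vertices are distinct,
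so it changes the graph by an element of $\M$.

\begin{lemma}\label{lem:align}
Let $G$ and $H$ be graphs in the same fiber with no common edge. Let $uv\in G$
and $u'v'\in H$, where $z(u)=z(u')$. After at most one switch, made in $G$ or
in $H$, there is a vertex $w$ with $wv\in G$ and $wv'\in H$.
\end{lemma}

\begin{proof}
If $u=u'$, take $w=u$. Otherwise $uu'$ is missing from one of the two graphs,
and by symmetry we may assume that $uu'\notin G$. The vertex $u'$ has the same
degree in $G$ as in $H$, so $G$ has an edge $u'y$. Since $uu'\notin G$, we have
$v\ne u'$ and $y\ne u$. Make the switch $uv,u'y\to u'v,uy$ in $G$, and take
$w=u'$.
\end{proof}

\thmone*

\begin{proof}
Let $G$ and $H$ lie in the same fiber. They have the same number $m$ of edges,
and we connect them by induction on $m$, the case $m=0$ being trivial. Moves
are reversible, so we may apply switches to either graph.

We claim that at most two switches produce a common edge. Suppose that there is
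none, and pick $uv\in G$. Since $c(G)=c(H)$, there is an edge $u'v'\in H$ with
$z(u')=z(u)$ and $z(v')=z(v)$. By Lemma~\ref{lem:align} we can arrange that
$wv\in G$ and $wv'\in H$. If there is still no common edge, apply the lemma at
the other ends, that is, to $vw\in G$ and $v'w\in H$. It gives an edge $w'w$
that lies in both graphs, which proves the claim.

Delete one copy of the common edge from each graph. The remaining graphs lie in
a common fiber, so by induction they are joined by moves from $\M$. Adding the
deleted edge to every graph along the way completes the induction.

Finally, if $0\ne\gamma\in\ker_\Z\DC$, then $\gamma^+$ and $\gamma^-$ are
different graphs with the same degrees. A graph with at most one edge is
determined by its degrees, so both have at least two edges, and
$\|\gamma\|_1\ge4$.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, start from $14\in G$ and $25\in H$. Turning $14$
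into $24$ in $G$ would turn $12$ into a loop. But $12\notin H$, so we make the
switch $25,16\to15,26$ in $H$ instead. The chosen edges are now $14$ and $15$.
Since $45\notin G$, we make the switch $41,53\to51,43$ in $G$, after which both
graphs contain $15$.
\end{example}

\begin{rmk}
The proof uses at most two switches per edge. By setting aside the common part
of $G$ and $H$ at the start, we see that two graphs in the same fiber are
joined by at most $\|G-H\|_1$ switches.
\end{rmk}

\section{The case of simple graphs}\label{sec:simple}

The switches above may create repeated edges. The following fiber, found by
\citet[Proposition~3.1]{ADP}, shows that this cannot be avoided.

\begin{prop}\label{prop:two}
For every $k\ge3$ there is a $k$-coloring of $2k$ vertices and a fiber that
contains exactly two simple graphs. Their difference has $1$-norm $2k$.
\end{prop}

\begin{proof}
Read colors modulo $k$. Let color $i$ consist of a \emph{hub} $h_i$ of degree
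$3$ and a \emph{leaf} $l_i$ of degree $1$. Prescribe two edges between colors
$i$ and $i+1$ for every $i$, and no other edges.

In a simple graph with these data, let $\alpha$ edges join two hubs and let
$\beta$ edges join two leaves. Subtracting the degree sum of the leaves from
that of the hubs gives $2\alpha-2\beta=2k$. By simplicity $\alpha\le k$, so
$\alpha=k$ and $\beta=0$. Hence, for each $i$, the graph contains $h_ih_{i+1}$
and exactly one of $h_il_{i+1}$ and $l_ih_{i+1}$. If it contains $h_il_{i+1}$,
then $l_{i+1}$ has no other edge, so it also contains $h_{i+1}l_{i+2}$. The
choice is therefore the same for all $i$. Both choices give the prescribed
degrees, and the two resulting graphs differ in $2k$ edges.
\end{proof}

\thmtwo*

\begin{proof}
Take $k\ge3$ with $2k>C$. A simple-graph Markov basis must contain, up to sign,
the difference of the two graphs in Proposition~\ref{prop:two}.
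\end{proof}

\section{Quadratic moves form a Gr\"obner basis}\label{sec:grobner}

Place $1,\ldots,n$ in order around a circle, and draw edges as chords. Two
edges \emph{meet} if they cross or share an end. As in \citet{DST} and
\citet{ADP}, give $x_{uv}$ the weight $\omega(uv)$ equal to the number of edges
of the complete graph that do not meet $uv$. Let $\succ$ be any monomial order
that compares total weights first. We order graphs by their monomials.

If $\ell=|u-v|$, then $\omega(uv)=\binom{n-2}{2}-(\ell-1)(n-\ell-1)$, which is
a constant minus $\ell(n-\ell)$. For $v_1<v_2<v_3<v_4$, put $p=v_2-v_1$,
$q=v_3-v_2$, $r=v_4-v_3$ and $s=n-p-q-r$. Expanding gives
\begin{equation}\label{eq:weights}
\begin{aligned}
\omega(v_1v_2)+\omega(v_3v_4)-\omega(v_1v_3)-\omega(v_2v_4)&=2qs>0,\\
\omega(v_1v_4)+\omega(v_2v_3)-\omega(v_1v_3)-\omega(v_2v_4)&=2pr>0.
\end{aligned}
\end{equation}

In the next two lemmas, $z$ is non-decreasing. Two edges \emph{share a color}
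if an end of one has the same color as an end of the other. Call a graph
\emph{sorted} if any two of its edges that share a color meet.

\begin{lemma}\label{lem:descent}
If $G$ is not sorted, then $x^G$ is divisible by the leading monomial of a
member of $\Bin$, and $G$ is not the least graph in its fiber.
\end{lemma}

\begin{proof}
Take two edges of $G$ that share a color and do not meet, and let
$v_1<v_2<v_3<v_4$ be their ends. If the edges are $v_1v_2$ and $v_3v_4$, then
$z(v_2)=z(v_3)$, because $z$ is non-decreasing. If they are $v_1v_4$ and
$v_2v_3$, then $z(v_1)=z(v_2)$ or $z(v_3)=z(v_4)$ for the same reason. In each
case, exchanging these two vertices of equal color is a switch that produces
$v_1v_3$ and $v_2v_4$. By \eqref{eq:weights} it lowers the weight, which gives
both claims.
\end{proof}

\begin{lemma}\label{lem:unique}
A sorted graph is determined by its degree-color sequence $(d;c)$.
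\end{lemma}

\begin{proof}
Write each edge as $uv$ with $u<v$. Call $u$ its \emph{left end}, $v$ its
\emph{right end}, and $(z(u),z(v))$ its \emph{type}. Two edges $uv$ and $u'v'$
that share a color meet, so they are neither separated nor nested. That is,
\begin{equation}\label{eq:meet}
u\le v',\qquad u<u'\Rightarrow v\le v',\qquad v<v'\Rightarrow u\le u'.
\end{equation}
Let $L_{ij}$ and $R_{ij}$ be the multisets of left and right ends of the edges
of type $(i,j)$. Each has $c(i,j)$ elements. For a fixed color $i$, consider
the list
\[
L_{ii},\ L_{i,i+1},\ \ldots,\ L_{ik},\quad R_{1i},\ R_{2i},\ \ldots,\ R_{ii}.
\]
Every element of a multiset in this list is at most every element of a later
one. Indeed, all the edges involved share the color $i$, and a vertex of
smaller color is a smaller vertex. So the three conditions in \eqref{eq:meet}
compare, respectively, an $L$ with an $R$, two $R$'s, and two $L$'s.

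Together these multisets contain each vertex $v$ of color $i$ exactly $d_v$
times. Hence they are found by writing these vertices in increasing order, with
$v$ repeated $d_v$ times, and cutting the sequence into pieces whose lengths
are given by $c$. Thus $(d;c)$ determines every $L_{ij}$ and $R_{ij}$.

Now list the edges of type $(i,j)$ lexicographically. By \eqref{eq:meet}, their
right ends are non-decreasing, as are their left ends. So these edges match
$L_{ij}$ with $R_{ij}$ in increasing order, and they are determined as well.
\end{proof}

\begin{example}
In Example~\ref{ex:running}, color $1$ gives the sequence $1,1,2,3,3$. It is
cut into $L_{11}=\{1\}$, $L_{12}=\{1,2\}$, $L_{13}=\{3\}$ and $R_{11}=\{3\}$.
The other colors give $R_{12}=\{4,5\}$ and $R_{13}=\{6\}$. The sorted graph of
the fiber is $\{13,14,25,36\}$.
\end{example}

\thmthree*

\begin{proof}
Let $z$ be non-decreasing and let $\succ$ be as above. The least graph of a
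fiber is sorted by Lemma~\ref{lem:descent}, so by Lemma~\ref{lem:unique} no
other graph of the fiber is. Let $x^G$ be the leading monomial of a nonzero
$f\in I_{n,z}$. Since $\varphi(f)=0$, another monomial $x^H$ of $f$ has
$\varphi(x^H)=\varphi(x^G)$. Then $H$ is a smaller graph in the fiber of $G$,
so $G$ is not sorted. By Lemma~\ref{lem:descent}, $x^G$ is divisible by the
leading monomial of a member of $\Bin$, as required.

For an arbitrary $z$, relabel the vertices so that $z$ becomes non-decreasing,
and use the order $\succ$ defined by the new labels.
\end{proof}

We finish by showing that the order must be allowed to depend on $z$. This is
not needed for any of the proofs above.

\begin{prop}\label{prop:nouniform}
Let $n\ge8$ and $k\ge4$. For every monomial order $\succ$ there is a coloring
$z:[n]\to[k]$ for which $\Bin$ is not a Gr\"obner basis of $I_{n,z}$.
\end{prop}

\begin{proof}
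Extend $\succ$ to a total order on quotients of monomials by cross-multiplying.
A pair of vertices $P=\{u,u'\}$ orders the other $n-2$ vertices $w$ according
to the quotients $x_{uw}/x_{u'w}$. Exchanging $u$ and $u'$ reverses this order,
so whether one vertex lies between two others depends only on $P$.

For a pair $Q$ disjoint from $P$, let $B(P,Q)$ be the set of vertices strictly
between the two elements of $Q$ in the order of $P$, and put
$\sigma(P,Q)=\max\{0,\,2-|B(P,Q)|\}$. For each $P$, since $n\ge8$,
\[
\sum_Q\sigma(P,Q)=2(n-3)+(n-4)<\binom{n-2}{2}.
\]
So $\sigma$ has average less than $1$, and there are disjoint pairs
$P=\{u,u'\}$ and $Q=\{v,v'\}$ with $\sigma(P,Q)+\sigma(Q,P)\le1$. Then $B(P,Q)$
and $B(Q,P)$ are both nonempty, and one of them has at least two elements.
Choose distinct vertices $a\in B(P,Q)$ and $b\in B(Q,P)$; neither lies in
$P\cup Q$. Name the elements of $Q$ so that
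$x_{uv}x_{u'v'}\prec x_{uv'}x_{u'v}$. Then
\begin{equation}\label{eq:between}
\frac{x_{uv}}{x_{u'v}}\prec\frac{x_{ua}}{x_{u'a}}\prec\frac{x_{uv'}}{x_{u'v'}}
\qquad\text{and}\qquad
\frac{x_{uv}}{x_{uv'}}\prec\frac{x_{vb}}{x_{v'b}}\prec\frac{x_{u'v}}{x_{u'v'}}.
\end{equation}

Give $P$, $Q$, $a$ and $b$ the colors $1$, $2$, $3$ and $4$, respectively, and
color the remaining vertices arbitrarily. The four graphs
\begin{align*}
G_1&=\{uv,\,u'a,\,v'b\}, & G_2&=\{u'v,\,ua,\,v'b\},\\
G_3&=\{u'v',\,ua,\,vb\}, & G_4&=\{uv',\,u'a,\,vb\}
\end{align*}
form a whole fiber, because a graph in their fiber is determined by its edge
between $P$ and $Q$. By \eqref{eq:between}, each of $G_1,G_3$ is smaller than
each of $G_2,G_4$. Also $\|G_1-G_3\|_1=6$. Hence no move from $\M$ takes $G_1$
or $G_3$ to a smaller graph. It follows that neither term of
$x^{G_1}-x^{G_3}\in I_{n,z}$ is divisible by the leading monomial of a member
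of $\Bin$.
\end{proof}

\end{document}
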